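\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}

\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \Var {{\rm Var}\,}
\def \ee {{\rm e}}
\def \eps {\varepsilon}
\def \dd {{\rm d}}
\def \Li {{\rm Li}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Sharp approximations, uniform in the load, for service systems with overdispersed demand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate the stationary queue length of a discrete service system with mixed Poisson demand by the maximum of a Gaussian random walk, without imposing an asymptotic regime. For a Gamma prior with shape $a$ and capacity $s$, the approximation of the mean is an upper bound with relative error at most $1/(4a)+13/(12s)$, for every load and every level of overdispersion. Both constants are optimal. For all generalized Gamma convolution priors we approximate the empty-queue probability and every cumulant with a relative error of the order of a single kurtosis parameter, again uniformly in the load. This order cannot be improved, and uniformity fails for general infinitely divisible priors.
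\end{abstract}

\section{Introduction}

Demand in service systems often varies more than a Poisson model allows. A common response is to make the Poisson rate random, usually with a Gamma distribution \cite{JK}. If $s$ units of demand can be served per period, the queue length is a reflected random walk, and capacity decisions rest on its stationary version $Q$.

Mathijsen, Janssen, van Leeuwaarden and Zwart \cite{MJLZ} studied this model with capacity $s=\mu+\beta\sigma$, where $\mu$ and $\sigma^2$ are the mean and variance of the demand. They showed that $Q/\sigma$ converges to the maximum $M_\beta$ of a Gaussian random walk with drift $-\beta$. Their main result \cite[Thm.~2]{MJLZ} gives modified, \emph{robust} approximations for $\E Q$, $\Var Q$ and $\P(Q=0)$. It holds up to a factor $1+o(1)$, for fixed $\beta$, when the shape $a$ and the scale $b$ of the Gamma prior both tend to infinity. The approximations are meant for systems of moderate size that need not be heavily loaded, but for such systems the evidence is numerical.

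We prove guarantees of this kind. Let $\ee^{-\gamma^2/2}$ be the Chernoff bound on the probability that the demand in one period exceeds $s$. For the Gamma prior we show in Theorem \ref{thmGamma} that
\begin{equation}\label{headline}
1-\frac1{4a}-\frac{13}{12s}\ \le\ \frac{\E Q}{\sqrt{s+s^2/a}\;(\gamma/\beta)^2\;\E M_\gamma}\ \le\ 1
\end{equation}
for all $a,b>0$ and all integers $s>ab$. None of the constants can be improved. The same theorem gives explicit bounds for $\P(Q=0)$. Theorem \ref{thmGeneral} treats all cumulants and a much larger class of priors, which includes sums of Gamma variables with different scales and the inverse Gaussian law. For the Gamma prior its relative error is $O(1/a+1/s)$, uniformly in the load. In comparison, the approximation of $\E Q$ in \cite{MJLZ} turns out to have relative error of exact order $a^{-1/2}$, for all but finitely many $\beta$.

Gaussian random walk limits were obtained for nearly deterministic queues in \cite{SW} and for many-sources models in \cite{JLM}. Corrected diffusion approximations \cite{Siegmund,BG} concern a fixed step distribution with vanishing drift. Two papers are closer to ours. Janssen, van Leeuwaarden and Zwart \cite{JLZ} derive expansions and inequalities for Poisson demand. From them we take the hedge $\gamma$ and the idea of writing each term of Spitzer's series as a Stirling factor times a nearly Gaussian integral. The underlying change of variables goes back to uniform asymptotics for distribution functions \cite{LR,Temme}. Boon, Janssen and van Leeuwaarden \cite[Thms.~4 and 5]{BJL} approximate all moments in the nearly deterministic ${\rm GI}_n/{\rm G}_n/1$ queue with error $O(1/n)$, using a third-cumulant correction at the saddle point. Their theorems require the hedge to stay in a compact subset of $(0,\infty)$, and a smoothness condition that excludes lattice distributions. For such hedges our correction term is the lattice counterpart of theirs. What we add is a relative error bound over the whole stability region, the empty-queue probability, independence of the degree of overdispersion, and the sharp constants.

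\medskip\noindent
\textbf{Structure of the paper}. Section \ref{secModel} sets up the model. Section \ref{secLimit} gives a rate for the classical heavy-traffic limit. Section \ref{secRobust} states the two main theorems and proves the first. Section \ref{secInsights} compares them with earlier approximations and shows what cannot be improved. The second main theorem is proved in Appendix \ref{secProof}.

\section{Model and preliminaries}\label{secModel}

The demands $A_1,A_2,\ldots$ in successive periods are independent copies of a non-negative integer-valued random variable $A$ with mean $\mu$ and variance $\sigma^2$. The capacity is $s\in\mathbb N$. The queue evolves as $Q_{k}=(Q_{k-1}+A_{k}-s)^+$, and its stationary version is
\[
Q=\max_{k\ge0}S_k,\qquad S_k=\sum_{i=1}^k(A_i-s).
\]
We write $\rho=\mu/s$ for the load and $\beta=(s-\mu)/\sigma$ for the classical hedge.

\begin{assumption}\label{as1}
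\
\begin{enumerate}
\item[{\rm(a)}] {\rm(Infinite divisibility and stability)} $\ln\E z^A=\sum_{j\ge1}\nu_j(z^j-1)$ with $\nu_j\ge0$, and $0<\mu<s$.
\item[{\rm(b)}] {\rm(Saddle point)} There is a $\theta>0$ such that the numbers $\nu_j^*=\nu_j\ee^{\theta j}$ satisfy $\sum_j j\nu_j^*=s$ and $\sum_j j^4\nu^*_j<\infty$.
\end{enumerate}
\end{assumption}

If $A\sim{\rm Pois}(\Lambda)$ and the prior $\Lambda$ is infinitely divisible, then so is $A$. Let $\P^*$ be the tilted law, under which $\nu_j^*$ replaces $\nu_j$ and the demand has mean $s$. We put
\begin{equation}\label{defs}
\tfrac12\gamma^2=-\ln\E\,\ee^{\theta(A-s)},\quad
\sigma_*^2=\sum_j j^2\nu_j^*,\quad
\lambda=\frac{1}{\sigma_*^3}\sum_j j^3\nu_j^*,\quad
\eps=\frac{1}{\sigma_*^4}\sum_j j^4\nu_j^*,
\end{equation}
with $\gamma>0$, and $z=\ee^\theta$, $u=\theta\sigma_*$. Thus $\lambda$ and $\eps$ are the skewness and excess kurtosis of the tilted demand. By the Cauchy--Schwarz inequality and $j^4\ge j^2$,
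\begin{equation}\label{small}
\lambda^2\le\eps,\qquad \sigma_*^{-2}\le\eps .
\end{equation}

\begin{assumption}\label{as2}
{\rm(Generalized Gamma convolution prior)} $A\sim{\rm Pois}(\Lambda)$, where
\[
\ln\E\,\ee^{-t\Lambda}=-dt-\int_{(0,\infty)}\ln(1+bt)\,U(\dd b),\qquad t\ge0,
\]
for some $d\ge0$ and some measure $U$.
\end{assumption}

These priors are the weak limits of sums of independent Gamma variables. They include the constants and the generalized inverse Gaussian laws \cite{Bondesson}. Under Assumption \ref{as2},
\begin{equation}\label{nuGGC}
\nu_j=d\,{\bf 1}_{\{j=1\}}+\frac1j\int\Bigl(\frac{b}{1+b}\Bigr)^jU(\dd b).
\end{equation}

The Gamma prior with shape $a$ and scale $b$ has $\E z^A=(1+b(1-z))^{-a}$, $\mu=ab$ and $\sigma^2=ab(1+b)$. Assumption \ref{as1} then holds whenever $s>ab$, and
\begin{equation}\label{gammaPar}
z=\frac{s(1+b)}{b(a+s)},\quad \tfrac12\gamma^2=s\ln z+a\ln(\rho z),\quad \sigma_*^2=s+\frac{s^2}a,\quad \lambda=\frac{1+2s/a}{\sigma_*},\quad \eps=\frac6a+\frac1{\sigma_*^2}.
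\end{equation}
Note that $\eps$ does not depend on $b$. As $b$ increases from $0$ to $s/a$, the load runs through $(0,1)$ and $\gamma$ decreases from $\infty$ to $0$.

\subsection{Series for the stationary measures}

Spitzer's identity \cite[Ch.~VIII]{Asmussen} states that
\begin{equation}\label{spitzer}
\E\,\ee^{itQ}=\exp\Bigl\{\sum_{k\ge1}\frac1k\bigl(\E\,\ee^{itS_k^+}-1\bigr)\Bigr\}.
\end{equation}
Define
\[
c_m=\sum_{k\ge1}\frac1k\,\E[S_k^m;S_k>0],\qquad m=0,1,2,\ldots.
\]
Then $c_0=-\ln\P(Q=0)$, and for $m\ge1$ the number $c_m$ is the $m$th cumulant of $Q$. In particular, $c_1=\E Q$ and $c_2=\Var Q$.

Let $(G_k)$ be the random walk with $N(-\gamma,1)$ steps, let $M_\gamma$ be its maximum, and put
\[
C_m=\sum_{k\ge1}\frac1k\,\E[G_k^m;G_k>0],\qquad D_m=\sum_{k\ge1}\frac1{k^2}\,\E[G_k^{m+1};G_k>0].
\]
So $C_0=-\ln\P(M_\gamma=0)$, $C_1=\E M_\gamma$ and $C_2=\Var M_\gamma$; rapidly converging series are given in \cite{JL}. Gaussian integration by parts gives
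\[
D_0=\frac{\Li_{3/2}(\ee^{-\gamma^2/2})}{\sqrt{2\pi}}-\gamma C_0,\qquad D_m=mC_{m-1}-\gamma C_m\quad(m\ge1),
\]
where $\Li_r(x)=\sum_{k\ge1}x^k/k^r$.

Let $Y_k$ be distributed as $G_k/k$ given $G_k>0$. Its density is proportional to $\ee^{-k\gamma t-kt^2/2}$ on $t>0$. By comparing likelihood ratios, $Y_k$ is stochastically smaller than both $|N(0,1/k)|$ and an exponential variable with rate $k\gamma$. Together with $\E G_k^+\le\sqrt{k/2\pi}$, this gives
\begin{equation}\label{Ybounds}
\E Y_k^2\le\min\Bigl\{\frac1k,\frac{2}{k^2\gamma^2}\Bigr\},\qquad D_0\le C_0,\qquad D_0\le\frac{\zeta(3/2)}{\sqrt{2\pi}}<1.05 .
\end{equation}

\section{A rate for the heavy-traffic limit}\label{secLimit}

We first quantify the classical approximation $Q\approx\sigma M_\beta$. For infinitely divisible demand, the following result adds a rate to \cite[Thm.~1(i),(ii)]{MJLZ} and makes it uniform in $\beta$.

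\begin{theorem}\label{thmLimit}
Under Assumption \ref{as1}(a), if $\E A^3<\infty$, then
\[
\sup_x\bigl|\P(Q\le\sigma x)-\P(M_\beta\le x)\bigr|\le 0.8\,\frac{\E(A-\mu)^3}{\sigma^3}.
\]
\end{theorem}

\begin{proof}
Write $d_K$ for the Kolmogorov distance. By \cite{KS}, a standardized compound Poisson variable with L\'evy measure $\nu$ is within $d_K$-distance $0.3051\int|x|^3\dd\nu/(\int x^2\dd\nu)^{3/2}$ of $N(0,1)$. Let $G_k'$ be $N(-k\beta,k)$. Then
\[
d_K(S_k^+/\sigma,(G_k')^+)\le0.3051\,k^{-1/2}\,\E(A-\mu)^3/\sigma^3 .
\]
By \eqref{spitzer}, $Q$ is distributed as a sum over $k$ of independent compound Poisson variables with rate $1/k$ and jumps $S_k^+$. The same holds for $M_\beta$ with jumps $(G_k')^+$. The distance $d_K$ is subadditive for independent sums and lower semicontinuous under weak convergence. Conditioning on the numbers of jumps therefore gives
\[
d_K(Q/\sigma,M_\beta)\le\sum_{k\ge1}\frac1k\,d_K(S_k^+/\sigma,(G_k')^+),
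\]
and $0.3051\,\zeta(3/2)<0.8$.
\end{proof}

The bound has the order of the skewness, and it is an absolute error, so it says little when waiting is rare. The next section obtains relative errors of the order of the kurtosis.

\section{Robust approximations for all loads}\label{secRobust}

For $m\ge0$ let
\[
F_m(\xi)=\sum_{j\ge1}j^m\ee^{-j\xi},\qquad W_m=\frac{\gamma^{m+1}F_m(\theta)}{m!\,\sigma_*}.
\]
In particular,
\[
W_0=\frac{\gamma}{\sigma_*(z-1)},\qquad \tilde\sigma:=W_1=\frac{\gamma^2z}{\sigma_*(z-1)^2},\qquad W_2=\frac{\gamma^3z(z+1)}{2\sigma_*(z-1)^3}.
\]
For the Gamma prior, \eqref{gammaPar} gives $\tilde\sigma=\sigma_*(\gamma/\beta)^2$. In that case we also put
\[
\chi=\frac1a+\frac1s-\frac1{a+s},\qquad \delta=\max\Bigl\{\frac1s,\frac\chi6\Bigr\},\qquad
R=\frac{\Gamma(a+s)}{\Gamma(a)\Gamma(s)}\,\frac{a^as^s}{(a+s)^{a+s}}\sqrt{\frac{2\pi(a+s)}{as}} .
\]

\begin{theorem}\label{thmGamma}
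Let the prior be Gamma with shape $a>0$ and scale $b>0$, and let $s>ab$ be an integer.
\begin{enumerate}
\item[{\rm(i)}] We have $R\ge\ee^{-\chi/12}$ and
\begin{equation}\label{meanBound}
\frac{R}{1+\delta}\le\frac{\E Q}{\tilde\sigma\,\E M_\gamma}\le1,\qquad
\tilde\sigma\,\E M_\gamma-\E Q\le\Bigl(\frac\chi{12}+\delta\Bigr)\tilde\sigma D_0 .
\end{equation}
\item[{\rm(ii)}] For fixed $a$ and $s$, the supremum over $b$ of the ratio in \eqref{meanBound} is $1$. Its infimum equals $R/(1+\delta)$ if $\delta=1/s$. As $a,s\to\infty$ in any manner, the infimum is $1-(1+o(1))(\chi/12+\delta)$.
\item[{\rm(iii)}] With $\tilde\omega=1/\gamma-\gamma/(\rho\beta^2)$,
\[
\bigl|\ln\P(Q=0)+W_0(C_0+\tilde\omega D_0)\bigr|\le\delta\bigl(\tfrac32+\delta\bigr)\,W_0\min\{1,C_0\}.
\]
\end{enumerate}
\end{theorem}

Since $\chi/12+\delta\le1/(4a)+13/(12s)$, part (i) implies \eqref{headline}. Part (ii) with $s/a\to\infty$ shows that $1/4$ is optimal, and with $a/s\to\infty$ that $13/12$ is optimal.

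To cover the higher cumulants and other priors, define
\[
\hat c_m=W_m(C_m+\omega_mD_m),\qquad \omega_0=-\frac\lambda6-\frac1{2\sigma_*},\qquad \omega_m=\frac{(m-1)\lambda}{6}\quad(m\ge1).
\]

\begin{theorem}\label{thmGeneral}
There are constants $K_m$, depending only on $m$, with the following property. Let Assumption \ref{as1} hold with $\eps\le1$.
\begin{enumerate}
\item[{\rm(i)}] Under Assumption \ref{as2},
\[
|c_0-\hat c_0|\le K_0\,\eps\min\{1,\hat c_0\},\qquad
\Bigl|\frac{c_m}{\hat c_m}-1\Bigr|\le K_m\,\eps\min\{1,\gamma\}\quad(m\ge1).
\]
\item[{\rm(ii)}] Without Assumption \ref{as2}, $|c_m/\hat c_m-1|\le K_m\,\eps\,(u+u^2)$ for all $m\ge1$.
\end{enumerate}
\end{theorem}

For the three measures considered in \cite{MJLZ}, part (i) gives
\begin{align*}
\E Q&=\tilde\sigma\,\E M_\gamma\,(1+O(\eps)),\\
\Var Q&=W_2\Bigl(\Var M_\gamma+\frac\lambda6\bigl(2\,\E M_\gamma-\gamma\Var M_\gamma\bigr)\Bigr)(1+O(\eps)),\\
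\P(Q=0)&=\ee^{-\hat c_0}(1+O(\eps)),\qquad \P(Q>0)=(1-\ee^{-\hat c_0})(1+O(\eps)).
\end{align*}
The implied constants are absolute: they depend on neither the prior, the capacity nor the load. We have not computed them, so for the variance we obtain the optimal order but no numerical constant. Priors without a saddle point, such as the lognormal, are not covered.

The proof of Theorem \ref{thmGeneral} is in Appendix \ref{secProof}. The proof of Theorem \ref{thmGamma} uses real variables only. We write each term of Spitzer's series as its Gaussian counterpart with an extra weight $f$, and then bound the logarithmic derivative of $f$ globally.

\begin{proof}[Proof of Theorem \ref{thmGamma}]
\emph{Step 1: exact formulas.} Put $n=a+s$, $x_0=s/n$ and $p=b/(1+b)$. Then $z=x_0/p$ and $s-\mu=n(x_0-p)/(1-p)$. The probabilities $P_j=\P(A=j)$ satisfy
\[
(1-p)(j-\mu)P_j=jP_j-(j+1)P_{j+1}.
\]
Sum this over $j\ge s$. With $B$ the Beta function, $sP_s=p^s(1-p)^a/B(s,a)$ and $\P(A\ge s)=\int_0^px^{s-1}(1-x)^{a-1}\dd x/B(s,a)$. Hence
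\begin{equation}\label{loss}
B(s,a)\,\frac{\E(A-s)^+}{s-\mu}=\frac{p^s(1-p)^a}{n(x_0-p)}-\int_0^px^{s-1}(1-x)^{a-1}\dd x=\int_0^p\frac{x^s(1-x)^a}{n(x_0-x)^2}\,\dd x .
\end{equation}
The last equality follows by differentiating in $p$. Also, $\P(A>s)=\int_0^px^s(1-x)^{a-1}\dd x/(x_0B(s,a))$. Both formulas apply to $S_k$ with $(a,s)$ replaced by $(ka,ks)$, which changes neither $p$ nor $x_0$.

For $0<x<x_0$ put $y=x_0-x$, and define $\eta>0$ by
\[
\tfrac12\eta^2=s\ln\frac{x_0}{x}+a\ln\frac{1-x_0}{1-x},\qquad\text{so that}\qquad \frac{\dd x}{\dd\eta}=-\frac{\eta\,x(1-x)}{ny}.
\]
The interval $0<x\le p$ corresponds to $\eta\ge\gamma$. Let
\[
h(\eta)=\frac{\eta x}{\sigma_*y},\qquad f(\eta)=\frac{x_0\,\eta^3x(1-x)}{\sigma_*\,ny^3},\qquad
R_k=\sqrt{\frac{2\pi n}{kas}}\;\frac{x_0^{ks}(1-x_0)^{ka}}{B(ks,ka)}.
\]
Using $x_0/\sigma_*=\sqrt{as/n}/n$, the substitution gives
\begin{align}
\E S_k^+&=(s-\mu)R_k\sqrt{\frac k{2\pi}}\int_\gamma^\infty\ee^{-k\eta^2/2}\,\frac{f(\eta)}{\eta^2}\,\dd\eta,\label{repMean}\\
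\P(S_k>0)&=R_k\sqrt{\frac k{2\pi}}\int_\gamma^\infty\ee^{-k\eta^2/2}\,h(\eta)\,\dd\eta.\label{repProb}
\end{align}
On the Gaussian side, an integration by parts gives
\begin{equation}\label{repGauss}
\E G_k^+=\gamma\sqrt{\frac k{2\pi}}\int_\gamma^\infty\ee^{-k\eta^2/2}\,\frac{\dd\eta}{\eta^2}.
\end{equation}
Direct computation shows that
\begin{equation}\label{values}
f(0+)=1,\qquad \frac{(s-\mu)f(\gamma)}{\gamma}=\tilde\sigma,\qquad h(\gamma)=W_0,\qquad \Bigl(\frac{h}{\eta}\Bigr)'=-\frac{f}{\eta^2}.
\end{equation}
By Binet's formula for $\ln\Gamma$,
\[
-\ln R_k=\int_0^\infty\bigl(\ee^{-kat}+\ee^{-kst}-\ee^{-knt}\bigr)\sum_{j\ge1}\frac{2}{t^2+4\pi^2j^2}\,\dd t .
\]
The sum is at most $1/12$. The bracket equals $1-(1-\ee^{-kat})(1-\ee^{-kst})$, so it is positive and decreases in $k$. Hence
\begin{equation}\label{stirling}
R=R_1\le R_k\le1,\qquad R_k\ge\ee^{-\chi/(12k)} .
\end{equation}
Stirling's series also gives $-\ln R\sim\chi/12$ as $a,s\to\infty$.

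The key estimate concerns $\Delta(\eta)=-f'(\eta)/(\eta f(\eta))$.

\begin{lemma}\label{lemDelta}
For all $\eta>0$ we have $0<\Delta(\eta)\le\delta$. Moreover, $\Delta(\eta)\to1/s$ as $\eta\to\infty$, and $\Delta(\eta)/\chi\to1/6$ as $\chi\eta^2\to0$, the latter uniformly in $a$ and $s$.
\end{lemma}

\begin{proof}
Let $v=x_0(1-x_0)$ and $\alpha=1-2x_0$, so that $\alpha^2=1-4v$ and $\chi=(1-v)/(nv)$. Then
\[
x(1-x)=V(y):=v-\alpha y-y^2,\qquad \frac{\eta^2}{2n}=J(y):=\int_0^y\frac{t\,\dd t}{V(t)} .
\]
Since $f$ is a constant multiple of $J^{3/2}V/y^3$ and $\Delta=-\dd\ln f/\dd(nJ)$, we find
\begin{equation}\label{DeltaFormula}
n\Delta=\frac{3v-2\alpha y-y^2}{y^2}-\frac{3}{2J(y)} .
\end{equation}
Jensen's inequality for the density $2t/y^2$ on $(0,y)$ gives $2J/y^2\ge1/(v-\frac23\alpha y-\frac12y^2)$. Hence $n\Delta\ge1/2$.

For the upper bound put
\[
\kappa=n\delta=\max\Bigl\{\frac1{x_0},\frac{1-v}{6v}\Bigr\},\qquad L(y)=3v-2\alpha y-(1+\kappa)y^2 .
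\]
We must show that $L/y^2\le3/(2J)$. The function $L$ is concave, with $L(0)>0$ and $L(x_0)=x_0-\kappa x_0^2\le0$. It therefore has one zero $y_1\in(0,x_0]$, and only $y<y_1$ needs attention. There the claim reads $J\le3y^2/(2L)$. Both sides vanish at $0$, and their derivatives are $y/V$ and $3y(3v-\alpha y)/L^2$. So it suffices that $3(3v-\alpha y)V-L^2\ge0$ on $[0,y_1]$. Expanding,
\[
3(3v-\alpha y)V-L^2=y^2q(y),\qquad q(y)=6v\kappa+v-1-(1+4\kappa)\alpha y-(1+\kappa)^2y^2 .
\]
We have $q(0)\ge0$ by the choice of $\kappa$. We have $q(y_1)\ge0$ because $L(y_1)=0$, $V(y_1)\ge0$ and $3v-\alpha y=2v+V+y^2$. As $q$ is concave, $q\ge0$ on $[0,y_1]$.

If $\eta\to\infty$, then $y\to x_0$ and $J\to\infty$, and \eqref{DeltaFormula} gives $n\Delta\to1/x_0$. Finally, put $y=vr$. Then $J=v\int_0^rt(1-\alpha t-vt^2)^{-1}\dd t$ with $|\alpha|\le1$ and $v\le1/4$, so $\chi\eta^2=2(1-v)J/v\to0$ forces $r\to0$. Uniformly in $x_0$,
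\[
\frac{2J}{vr^2}=1+\tfrac23\alpha r+\tfrac12(v+\alpha^2)r^2+O(r^3).
\]
Inserting this in \eqref{DeltaFormula} gives $nv\Delta=(1-v)/6+O(r)$.
\end{proof}

\emph{Step 2: the mean.} Let $X_k$ have density proportional to $\ee^{-kt}(\gamma^2+2t)^{-3/2}$ on $t>0$. Substituting $\eta^2=\gamma^2+2t$ in \eqref{repMean} and \eqref{repGauss}, and using \eqref{values}, we get
\begin{equation}\label{Theta}
\Theta_k:=\frac{\E S_k^+}{\tilde\sigma\,\E G_k^+}=R_k\,\E\exp\Bigl\{-\int_0^{X_k}\Delta\bigl(\sqrt{\gamma^2+2t}\bigr)\dd t\Bigr\}.
\end{equation}
The variable $X_k$ is stochastically smaller than an exponential variable with rate $k$. Lemma \ref{lemDelta} and \eqref{stirling} thus give
\[
1\ge\Theta_k\ge R_k\,\frac{k}{k+\delta}\ge\max\Bigl\{\frac{R}{1+\delta},\ 1-\frac{\chi/12+\delta}{k}\Bigr\}.
\]
The ratio in \eqref{meanBound} is the average of the $\Theta_k$ with weights $\E G_k^+/(k\,\E M_\gamma)$. This proves (i).

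\emph{Step 3: sharpness.} As $b\uparrow s/a$ we have $\gamma\to0$ and $\E M_\gamma\to\infty$, while $D_0<1.05$. By \eqref{meanBound} the ratio tends to $1$.

As $\gamma\to\infty$, the weight of $\Theta_1$ tends to $1$ and $X_1$ converges in law to a standard exponential variable. Letting $b\downarrow0$ in \eqref{Theta} and using Lemma \ref{lemDelta}, we obtain
\begin{equation}\label{light}
\lim_{b\downarrow0}\frac{\E Q}{\tilde\sigma\,\E M_\gamma}=\frac{R}{1+1/s}.
\end{equation}
This proves the claims about the infimum when $\delta=1/s$.

Now let $a,s\to\infty$ with $\delta=\chi/6$, and choose $b$ such that $\gamma=\chi^{-1/4}$. Then $\Delta(\sqrt{\gamma^2+2t})\sim\chi/6$ uniformly for bounded $t$. By \eqref{Theta} and Fatou's lemma, $1-\Theta_1\ge(1+o(1))(\chi/12+\chi/6)$. Since all $\Theta_k\le1$, the ratio is at most $1-(1+o(1))\chi/4$. This matches the lower bound in (i) and proves (ii).

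\emph{Step 4: the empty-queue probability.} By \eqref{values}, $h-\eta h'=f$. Hence $h'(\gamma)=W_0\tilde\omega$ and $h''=\Delta f$. Also $h(\eta)/\eta=\int_\eta^\infty f(t)t^{-2}\dd t$. As $f$ decreases, this gives $h\le f$, so $h$ decreases too. In the other direction, Lemma \ref{lemDelta} gives
\[
\frac{W_0}{\gamma}\ge f(\gamma)\int_\gamma^\infty\ee^{-\delta(t^2-\gamma^2)/2}\,\frac{\dd t}{t^2}\ge\frac{f(\gamma)}{\gamma(3+\delta\gamma^2)} .
\]
For the last step, integrate $-(\ee^{-\delta t^2/2}t^{-3})'\le(\delta+3\gamma^{-2})\ee^{-\delta t^2/2}t^{-2}$ over $t\ge\gamma$. By Taylor's formula it follows that, for $t\ge0$,
\[
0\le h(\gamma+t)-W_0(1+\tilde\omega t)\le\tfrac12\delta(3+\delta\gamma^2)W_0\,t^2 .
\]
Formula \eqref{repProb} says that $\P(S_k>0)=R_k\,\P(G_k>0)\,\E h(\gamma+Y_k)$. Using \eqref{Ybounds}, \eqref{stirling} and $0\le h(\gamma+Y_k)\le W_0$, we find
\[
-\frac{\chi}{12k}\le\frac{\P(S_k>0)}{W_0\,\P(G_k>0)}-\bigl(1+\tilde\omega\,\E Y_k\bigr)\le\frac{\delta(3/2+\delta)}{k}.
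\]
Multiply by $W_0\P(G_k>0)/k$ and sum over $k$. Since $\chi/12\le\delta/2$ and $\sum_kk^{-2}\P(G_k>0)\le\min\{\pi^2/12,C_0\}$, we obtain (iii).
\end{proof}

\section{Insights \& numerics}\label{secInsights}

\subsection{Accuracy of the earlier approximations}

For the Gamma prior, the robust approximation of $\E Q$ in \cite[Thm.~2 and Sec.~5.1]{MJLZ} is $\sigma^\circ\,\E M_{\beta^\circ}$, where
\[
(\beta^\circ)^2=\beta^2\Bigl(1-\frac1{1+b+\sigma/\beta}\Bigr),\qquad \sigma^\circ=\beta^\circ\Bigl(\frac\sigma\beta+b\Bigr).
\]
Theorem \ref{thmGamma} is precise enough to identify its error.

\begin{proposition}\label{propOld}
Let $a,b\to\infty$ with $\beta$ in a compact subset of $(0,\infty)$, and put
\[
\ell(\beta)=\frac{\Li_{1/2}(\ee^{-\beta^2/2})}{\sqrt{2\pi}\,\E M_\beta}.
\]
Then $\tilde\sigma\,\E M_\gamma/\E Q=1+O(1/a)$, whereas
\[
\frac{\sigma\,\E M_\beta}{\E Q}=1-\frac{\beta\,\ell(\beta)}{3\sqrt a}+o(a^{-1/2}),\qquad
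\frac{\sigma^\circ\,\E M_{\beta^\circ}}{\E Q}=1+\frac{\beta\,(3-\ell(\beta))}{3\sqrt a}+o(a^{-1/2}).
\]
\end{proposition}

\begin{proof}
The first claim follows from \eqref{headline}, since eventually $s\ge a$. From \eqref{gammaPar},
\[
\tfrac12\gamma^2=\int_\mu^s\frac{s-t}{t(1+t/a)}\,\dd t=\int_0^\beta\frac{(\beta-r)\,\dd r}{1+r(1+2b)/\sigma+r^2/a}.
\]
As $(1+2b)/\sigma\sim2/\sqrt a$, we get $\beta-\gamma\sim\beta^2/(3\sqrt a)$. By \eqref{values} and Lemma \ref{lemDelta}, $f(\gamma)=1+O(1/a)$, so that $\E Q=\sigma\beta\,(\E M_\gamma/\gamma)(1+O(1/a))$. By \eqref{repGauss}, the logarithmic derivative of $\beta\mapsto\E M_\beta/\beta$ is $-\ell(\beta)/\beta$. This gives the expansion of $\sigma\E M_\beta/\E Q$. The last expansion follows from $\beta^\circ=\beta+o(a^{-1/2})$ and $\sigma^\circ/\sigma=1+\beta/\sqrt a+o(a^{-1/2})$.
\end{proof}

The function $\ell$ is analytic, with $\ell(0+)=2$ and $\ell(\infty)=\infty$, so it equals $3$ at only finitely many points. For all other $\beta$, the approximation of \cite{MJLZ} has an error of the same order as the classical one. It overestimates $\E Q$ for small $\beta$ and underestimates it for large $\beta$.

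\subsection{Optimality of Theorem \ref{thmGeneral}}

\begin{proposition}\label{propOpt}
\
\begin{enumerate}
\item[{\rm(i)}] For the Gamma prior with $a$ and $s$ fixed, $c_m/\hat c_m\to R/(1+1/s)$ as $b\downarrow0$, for every $m\ge0$.
\item[{\rm(ii)}] Fix $r\in\mathbb N$ and $\rho\in(0,1)$. Let $\Lambda$ be $N$ times a ${\rm Pois}(\rho r)$ variable, and let $s=Nr$. As $N\to\infty$, we have $\eps\to1/r$, $\eps u^2\to\ln^2\rho$ and
\[
\frac{c_1}{\hat c_1}\to\frac{\rho\ln^2\rho}{(1-\rho)^2}\,\bigl(1+O(1/r)\bigr),
\]
with an absolute implied constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The tilted law does not depend on $b$, while $\theta,\gamma\to\infty$. From $\P(S_k=j)=\ee^{-k\gamma^2/2-\theta j}\,\P^*(S_k=j)$ we get $c_m\sim\ee^{-\gamma^2/2-\theta}\,\P^*(S_1=1)$. Further, $F_m(\theta)\sim\ee^{-\theta}$, $\gamma^{m+1}C_m/m!\sim\ee^{-\gamma^2/2}/\sqrt{2\pi}$ and $D_m/C_m\to0$. So $c_m\sim c_1$ and $\hat c_m\sim\hat c_1$, and \eqref{light} applies.

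(ii) Consider the system with ${\rm Pois}(\rho r)$ demand and capacity $r$, and mark its quantities with a prime. It has $\theta'=-\ln\rho$, $\sigma_*'=\sqrt r$ and $\eps'=1/r$. We have
\[
\ln\E\,\ee^{tA/N}=\rho r\bigl(\exp(N(\ee^{t/N}-1))-1\bigr)\to\rho r(\ee^t-1)
\]
locally uniformly in $t\in\mathbb C$. Hence $N\theta\to\theta'$, $\gamma\to\gamma'$, $\sigma_*/N\to\sigma_*'$ and $\eps\to\eps'$. It follows that $\hat c_1/N\to\hat c_1'/((\theta')^2F_1(\theta'))$, where $F_1(\theta')=\rho/(1-\rho)^2$. Also $\E S_k^+/N\to\E(S_k')^+$, and $\E S_k^+/N\le\ee^{-k\gamma^2/2}/(N\theta)$. By dominated convergence, $c_1/N\to c_1'$. Finally, $c_1'/\hat c_1'=1+O(1/r)$ by Theorem \ref{thmGeneral}(i).
\end{proof}

As $a,s\to\infty$, the limiting error in (i) is asymptotic to $\chi/12+1/s$, which is at least $\eps/72$. So the order $\eps$ in Theorem \ref{thmGeneral}(i) is attained for every $m$. In (ii), $\rho\ln^2\rho/(1-\rho)^2$ is less than $1$, and equals $1-\frac1{12}\ln^2\rho+O(\ln^4\rho)$ as $\rho\uparrow1$. So for general infinitely divisible priors the error need not vanish with $\eps$, and the term $\eps u^2$ in Theorem \ref{thmGeneral}(ii) has the right order.

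\subsection{Numerical comparison}

Table \ref{tab} treats the Gamma prior with $\sigma=\mu^{0.8}$, the most overdispersed case in \cite{MJLZ}. The exact values and the two earlier approximations are rounded from Tables 2 and 4 of that paper. The shape $a$ is small in these examples, so the gain in order shows only in the larger systems. For $\beta=1$ and $s=500$, Theorem \ref{thmGamma} certifies that $19.6\le\E Q\le20.1$, which excludes both earlier approximations.

\begin{table}[ht]
\centering
\begin{tabular}{|rrr|r|rrr|}
\hline
$\beta$ & $s$ & $a$ & $\E Q$ & $\sigma\E M_\beta$ & $\sigma^\circ\E M_{\beta^\circ}$ & $\tilde\sigma\E M_\gamma$\\
\hline
1 & 5 & 3.3 & 0.462 & 0.284 & 0.479 & 0.483\\
1 & 50 & 4.6 & 3.20 & 2.09 & 3.11 & 3.27\\
1 & 500 & 11.1 & 19.89 & 14.74 & 19.20 & 20.09\\
\hline
0.1 & 5 & 3.1 & 15.73 & 15.21 & 15.91 & 15.83\\
0.1 & 50 & 5.2 & 100.7 & 98.0 & 102.1 & 101.0\\
0.1 & 500 & 12.2 & 638.1 & 626.3 & 644.1 & 639.0\\
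\hline
\end{tabular}
\caption{The mean queue length and three approximations.}\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{Asmussen} S.~Asmussen. \emph{Applied Probability and Queues}, 2nd edition. Springer, 2003.

\bibitem{BG} J.~Blanchet and P.~Glynn. Complete corrected diffusion approximations for the maximum of a random walk. \emph{Ann. Appl. Probab.} 16:951--983, 2006.

\bibitem{Bondesson} L.~Bondesson. \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Lecture Notes in Statistics 76, Springer, 1992.

\bibitem{BJL} M.A.A.~Boon, A.J.E.M.~Janssen and J.S.H.~van Leeuwaarden. Heavy-traffic single-server queues and the transform method. arXiv:2206.09844, 2022.

\bibitem{JL} A.J.E.M.~Janssen and J.S.H.~van Leeuwaarden. On Lerch's transcendent and the Gaussian random walk. \emph{Ann. Appl. Probab.} 17:421--439, 2007.

\bibitem{JLM} A.J.E.M.~Janssen, J.S.H.~van Leeuwaarden and B.W.J.~Mathijsen. Novel heavy-traffic regimes for large-scale service systems. \emph{SIAM J. Appl. Math.} 75:787--812, 2015.

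\bibitem{JLZ} A.J.E.M.~Janssen, J.S.H.~van Leeuwaarden and B.~Zwart. Corrected asymptotics for a multi-server queue in the Halfin--Whitt regime. \emph{Queueing Syst.} 58:261--301, 2008.

\bibitem{JK} G.~Jongbloed and G.~Koole. Managing uncertainty in call centres using Poisson mixtures. \emph{Appl. Stoch. Models Bus. Ind.} 17:307--318, 2001.

\bibitem{KS} V.~Korolev and I.~Shevtsova. An improvement of the Berry--Esseen inequality with applications to Poisson and mixed Poisson random sums. arXiv:0912.2795v2, 2009.

\bibitem{LR} R.~Lugannani and S.~Rice. Saddle point approximation for the distribution of the sum of independent random variables. \emph{Adv. Appl. Probab.} 12:475--490, 1980.

\bibitem{MJLZ} B.W.J.~Mathijsen, A.J.E.M.~Janssen, J.S.H.~van Leeuwaarden and B.~Zwart. Robust heavy-traffic approximations for service systems facing overdispersed demand. \emph{Queueing Syst.} 90:257--289, 2018. Numbering follows arXiv:1512.05581.

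\bibitem{Siegmund} D.~Siegmund. Corrected diffusion approximations in certain random walk problems. \emph{Adv. Appl. Probab.} 11:701--719, 1979.

\bibitem{SW} K.~Sigman and W.~Whitt. Heavy-traffic limits for nearly deterministic queues: stationary distributions. \emph{Queueing Syst.} 69:145--173, 2011.

\bibitem{Temme} N.M.~Temme. The uniform asymptotic expansion of a class of integrals related to cumulative distribution functions. \emph{SIAM J. Math. Anal.} 13:239--253, 1982.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thmGeneral}}\label{secProof}

Fix $m\ge0$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $m$. We use $\eps\le1$ and \eqref{small} throughout. Put
\[
\tau_0=1/u,\qquad \tau=1/\gamma,\qquad T=\eps^{-1/2}\le\sigma_*,\qquad l=\min\{m+1,2\},
\]
\[
g(t)=(1+it\tau_0)^{-m-1},\qquad e_k=k^{-3/2}\min\{1,u\sqrt k\}^l .
\]
Then $|g(t)|\le\min\{1,u/|t|\}^l$. The plan is to compare the $k$th terms of $c_m$ and $\hat c_m$ by an Edgeworth expansion under $\P^*$, with error $O(\eps e_k)$ in a suitable normalization.

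\subsection{Three lemmas}

Let $Z$ take the value $j/\sigma_*$ with probability $j^2\nu_j^*/\sigma_*^2$, so that $\E Z=\lambda$ and $\E Z^2=\eps$. The first lemma relates $\gamma$ to $u$ for all loads.

\begin{lemma}\label{lemHedge}
We have $0\le\tau-\tau_0\le\lambda/4$ and $\tau_0\,|\tau-\tau_0-\lambda/6|\lesssim\eps$. In particular, $\gamma\le u$ and $\min\{1,u\}\le\frac54\min\{1,\gamma\}$.
\end{lemma}

\begin{proof}
By \eqref{defs}, $\frac12\gamma^2=\sum_j\nu_j^*(\ee^{-\theta j}-1+\theta j)$. Hence $\gamma^2/u^2=\E\psi(uZ)$, where $\psi(x)=2(\ee^{-x}-1+x)/x^2$. For $x>0$,
\[
(1+x/2)^{-1}\le\psi(x)\le1,\qquad |\psi(x)-1+x/3|\le x^2/12;
\]
the first inequality is equivalent to $(2+x)\ee^{-x}\ge2-x$. By Jensen's inequality, $(1+\lambda u/2)^{-1}\le\gamma^2/u^2\le1$. So $\tau_0^2\le\tau^2\le\tau_0^2+\lambda\tau_0/2\le(\tau_0+\lambda/4)^2$, which is the first claim.

If $u\ge T$, then $\tau_0\le\sqrt\eps$, and the second claim follows from the first. If $u<T$, then $\gamma^2/u^2=1-\lambda u/3+O(\eps u^2)$, and this quantity is at least $2/3$. Hence $\tau=\tau_0(1+\lambda u/6+O(\eps u^2))$, which is the second claim.
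\end{proof}

The second lemma accounts for the lattice.

\begin{lemma}\label{lemLattice}
Let $H(t)=F_m(\theta+it/\sigma_*)/F_m(\theta)$. For $|t|\le\pi\sigma_*$ we have $|H(t)|\lesssim|g(t)|$ and
\[
H(t)=g(t)\Bigl(1+p_1\frac{it}{\sigma_*}+O\Bigl(\frac{t^2}{\sigma_*^2}\Bigr)\Bigr),
\]
where $p_1$ does not depend on $t$, $|p_1|\lesssim1$, and $p_1=-\frac12{\bf 1}_{\{m=0\}}+O(\theta)$.
\end{lemma}

\begin{proof}
Let $\Pi(\xi)=\xi^{m+1}F_m(\xi)/m!$, so that $H(t)/g(t)=\Pi(\theta+it/\sigma_*)/\Pi(\theta)$. We have $F_0(\xi)=1/(\ee^\xi-1)$ and $F_m=(-1)^mF_0^{(m)}$. Hence $\Pi$ is analytic in $|{\rm Im}\,\xi|<2\pi$ and positive on $[0,\infty)$, with $\Pi(0)=1$ and $\Pi'(0)=-\frac12{\bf 1}_{\{m=0\}}$.

We claim that $|\Pi'(\theta+iy)|+|\Pi''(\theta+iy)|\lesssim\Pi(\theta)$ for $|y|\le\pi$. For $\theta\le1$ this holds by compactness. For $\theta\ge1$ the left side is $O(\theta^{m+1}\ee^{-\theta})$, while $\Pi(\theta)\ge\theta^{m+1}\ee^{-\theta}/m!$. Taylor's formula now gives the lemma, with $p_1=\Pi'(\theta)/\Pi(\theta)$.
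\end{proof}

The third lemma controls the tilted characteristic function $\phi(t)=\E^*\ee^{it(A-s)/\sigma_*}$. It is the only place where Assumption \ref{as2} is used.

\begin{lemma}\label{lemCF}
For $|t|\le T$ we have $|\phi(t)|^k\le\ee^{-kt^2/3}$ and
\begin{equation}\label{edgeworth}
\phi(t)^k=\ee^{-kt^2/2}\Bigl(1+\frac{k\lambda}6(it)^3\Bigr)+O\bigl(\eps(kt^4+k^2t^6)\ee^{-kt^2/3}\bigr).
\end{equation}
Put $\mathcal T_k=\int_{T<|t|\le\pi\sigma_*}|\phi(t)|^k|g(t)|\,\dd t$. Under Assumption \ref{as2}, $\mathcal T_k\lesssim\eps e_k$. Without it, $\mathcal T_k\lesssim\eps u^2k^{-1/2}$ if $m\ge1$.
\end{lemma}

\begin{proof}
We have $\ln\phi(t)=\E[Z^{-2}(\ee^{itZ}-1-itZ)]$. So $w=k(\ln\phi(t)+t^2/2)$ satisfies
\[
|w|\le k\lambda|t|^3/6,\qquad |w-k\lambda(it)^3/6|\le k\eps t^4/24 .
\]
For $|t|\le T$ this gives $|w|\le kt^2/6$. The first two claims follow, using $|\ee^w-1-w|\le|w|^2\ee^{|w|}$.

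Suppose that Assumption \ref{as2} holds. By \eqref{nuGGC}, $\nu_j^*=d^*{\bf 1}_{\{j=1\}}+j^{-1}\int p^j\,U^*(\dd p)$ for some $d^*\ge0$ and some measure $U^*$. This measure is carried by $(0,1)$, because $\sum_jj\nu_j^*<\infty$. With $v=p/(1-p)^2$ and $y=2(1-\cos(t/\sigma_*))$,
\[
\sum_{j\ge1}jp^j=v,\qquad\sum_{j\ge1}j^3p^j=v(1+6v),\qquad \sum_{j\ge1}\frac{p^j}j\Bigl(1-\cos\frac{jt}{\sigma_*}\Bigr)=\frac12\ln(1+vy).
\]
Let $\mathcal V$ be a random variable that equals $0$ with probability $d^*/\sigma_*^2$, and equals $v(p)$ with probability $v(p)U^*(\dd p)/\sigma_*^2$. Then $1+6\,\E\mathcal V=\eps\sigma_*^2$, and Jensen's inequality gives
\[
-\ln|\phi(t)|=\frac{\sigma_*^2}2\,\E\int_0^y\frac{\dd r}{1+\mathcal Vr}\ge\frac{\sigma_*^2}2\int_0^y\frac{\dd r}{1+\eps\sigma_*^2r/6}=\frac3\eps\ln\Bigl(1+\frac{\eps\sigma_*^2y}6\Bigr).
\]
For $|t|\le\pi\sigma_*$ we have $\sigma_*^2y/6\ge2t^2/(3\pi^2)\ge t^2/15$. Since $k/\eps\ge k\ge1$, Bernoulli's inequality gives $|\phi(t)|^k\le(1+kt^2/15)^{-3}$. As $\eps t^2\ge1$ for $|t|>T$,
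\[
\mathcal T_k\le\eps\int_{\mathbb R}t^2(1+kt^2/15)^{-3}\min\{1,u/|t|\}^l\,\dd t\lesssim\eps e_k .
\]

In general we use Wiener's argument for positive definite functions. By infinite divisibility, $|\phi|^k$ is the characteristic function of some random variable $X$. The function $\vartheta(t)=(1-|t|/T)^+$ has a non-negative Fourier transform $\hat\vartheta$. So for every $t_0$,
\[
\int\vartheta(t-t_0)|\phi(t)|^k\dd t=\E[\ee^{it_0X}\hat\vartheta(X)]\le\E\hat\vartheta(X)=\int\vartheta(t)|\phi(t)|^k\dd t\lesssim k^{-1/2}.
\]
Thus the integral of $|\phi|^k$ over any interval of length $T$ is $O(k^{-1/2})$. For $m\ge1$ we have $|g(t)|\le u^2/t^2$, and hence $\mathcal T_k\lesssim k^{-1/2}\sum_{j\ge1}u^2(jT)^{-2}\lesssim\eps u^2k^{-1/2}$.
\end{proof}

\subsection{Comparison of the terms}

By tilting and Fourier inversion,
\[
\E[S_k^m;S_k>0]=\ee^{-k\gamma^2/2}\sum_{j\ge1}j^m\ee^{-\theta j}\,\P^*(S_k=j)=\ee^{-k\gamma^2/2}\,\frac{F_m(\theta)}{\sigma_*}\,I_k,
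\]
where
\[
I_k=\frac1{2\pi}\int_{-\pi\sigma_*}^{\pi\sigma_*}\phi(t)^kH(t)\,\dd t .
\]
Let $\varphi_k$ be the $N(0,k)$ density, let $Y$ be a Gamma variable with shape $m+1$ and scale $1$, and put
\[
\Psi_k(\xi)=\E\varphi_k(\xi Y),\qquad \Xi_k(\xi)=-\E\varphi_k'(\xi Y).
\]
The density of $G_k$ is $\ee^{-k\gamma^2/2-\gamma x}\varphi_k(x)$, and $-\varphi_k'(x)=x\varphi_k(x)/k$. Therefore
\begin{equation}\label{threeSums}
\Bigl(\frac{c_m}{W_m},\,C_m,\,D_m\Bigr)=\frac{m!}{\gamma^{m+1}}\sum_{k\ge1}\frac{\ee^{-k\gamma^2/2}}k\,\bigl(I_k,\,\Psi_k(\tau),\,\Xi_k(\tau)\bigr).
\end{equation}
We shall prove that
\begin{equation}\label{termwise}
I_k=\Psi_k(\tau)+\omega_m\Xi_k(\tau)+O(\eps e_k+\mathcal T_k).
\end{equation}

The range $|t|>T$ contributes $O(\mathcal T_k)$ to $I_k$. For $|t|\le T$, Lemma \ref{lemLattice} and \eqref{edgeworth} give
\[
\phi(t)^kH(t)=\ee^{-kt^2/2}\Bigl(1+\frac{k\lambda}6(it)^3+\frac{p_1}{\sigma_*}\,it\Bigr)g(t)+O\bigl(\eps(t^2+kt^4+k^2t^6)\ee^{-kt^2/3}|g(t)|\bigr).
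\]
For $|t|>T$ we have $\sqrt\eps\,|t|>1$, so there the main term is itself bounded by the error term. The error term integrates over $\mathbb R$ to $O(\eps e_k)$, because $l\le2$. Since $g(t)=\E\,\ee^{-it\tau_0Y}$,
\[
\frac1{2\pi}\int_{\mathbb R}\ee^{-kt^2/2}(it)^jg(t)\,\dd t=(-1)^j\,\E\varphi_k^{(j)}(\tau_0Y).
\]
We have $-k\varphi_k'''(x)=x\varphi_k''(x)+2\varphi_k'(x)$. Integration by parts against the Gamma density gives $\E[\tau_0Y\varphi_k''(\tau_0Y)]=\E[(Y-m-1)\varphi_k'(\tau_0Y)]$. Together these yield
\[
-k\,\E\varphi_k'''(\tau_0Y)=\Psi_k'(\tau_0)+(m-1)\Xi_k(\tau_0).
\]
Consequently,
\begin{equation}\label{almost}
I_k=\Psi_k(\tau_0)+\frac\lambda6\Psi_k'(\tau_0)+\Bigl(\frac{(m-1)\lambda}6+\frac{p_1}{\sigma_*}\Bigr)\Xi_k(\tau_0)+O(\eps e_k+\mathcal T_k).
\end{equation}

It remains to move from $\tau_0$ to $\tau$. For $x\ge0$,
\[
|\varphi_k'(x)|\lesssim k^{-3/2}x\,\ee^{-x^2/4k},\qquad |\varphi_k''(x)|\lesssim k^{-3/2}\ee^{-x^2/4k}.
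\]
For $\xi\ge\tau_0$ and $j=1,2$ we also have $\E[Y^j\ee^{-\xi^2Y^2/4k}]\lesssim\min\{1,u\sqrt k\}^l$. Hence
\[
|\Psi_k'(\xi)|+|\Xi_k(\xi)|\lesssim\xi e_k,\qquad |\Psi_k''(\xi)|+|\Xi_k'(\xi)|\lesssim e_k\qquad(\xi\ge\tau_0).
\]
Taylor's formula and Lemma \ref{lemHedge} now give
\[
\Bigl|\Psi_k(\tau)-\Psi_k(\tau_0)-\frac\lambda6\Psi_k'(\tau_0)\Bigr|\lesssim\Bigl(\tau_0\Bigl|\tau-\tau_0-\frac\lambda6\Bigr|+(\tau-\tau_0)^2\Bigr)e_k\lesssim\eps e_k .
\]
The coefficient of $\Xi_k(\tau_0)$ in \eqref{almost} is $\omega_m+O(\theta/\sigma_*)$. Replacing it by $\omega_m$ costs $O(\theta\tau_0e_k/\sigma_*)=O(e_k/\sigma_*^2)=O(\eps e_k)$. Finally, $|\omega_m|\,|\Xi_k(\tau)-\Xi_k(\tau_0)|\lesssim\sqrt\eps\,\lambda e_k\le\eps e_k$. This proves \eqref{termwise}.

\subsection{Summation}

We have $e_k\le k^{-1/2}\min\{1,u\}^l$. With Lemma \ref{lemHedge} this gives
\begin{equation}\label{upperSum}
\sum_{k\ge1}\frac{\ee^{-k\gamma^2/2}}k\,e_k\lesssim\ee^{-\gamma^2/2}\min\{1,\gamma\}^l .
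\end{equation}
If $k\gamma^2\ge1$, then $\Psi_k(\tau)\ge\P(Y\le1)\varphi_k(\tau)\gtrsim k^{-1/2}$. Keep only the term $k=1$ when $\gamma\ge1$, and only the terms $\gamma^{-2}\le k\le2\gamma^{-2}$ when $\gamma<1$. This gives
\begin{equation}\label{lowerSum}
\frac{\gamma^{m+1}}{m!}\,C_m=\sum_{k\ge1}\frac{\ee^{-k\gamma^2/2}}k\,\Psi_k(\tau)\gtrsim\ee^{-\gamma^2/2}\min\{1,\gamma\}.
\end{equation}

Let $m\ge1$. Then $l=2$ and $\omega_m\ge0$, so $\hat c_m\ge W_mC_m$. Under Assumption \ref{as2}, Lemma \ref{lemCF} together with \eqref{threeSums}, \eqref{termwise}, \eqref{upperSum} and \eqref{lowerSum} gives $|c_m/\hat c_m-1|\lesssim\eps\min\{1,\gamma\}$. Without Assumption \ref{as2}, the terms $\mathcal T_k$ add a relative error
\[
O\bigl(\eps u^2/\min\{1,\gamma\}\bigr)=O\bigl(\eps(u+u^2)\bigr).
\]
As $\gamma\le u$, this proves (ii).

Let $m=0$ and let Assumption \ref{as2} hold. The same estimates give
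\[
|c_0-\hat c_0|\lesssim\eps\,W_0\,\gamma^{-1}\ee^{-\gamma^2/2}\min\{1,\gamma\}\lesssim\eps\,W_0\min\{1,C_0\}.
\]
Here $W_0\le\gamma/u\le1$. Also $|\omega_0|\le2/3$ by \eqref{small} and $D_0\le C_0$ by \eqref{Ybounds}, so $\hat c_0\ge W_0C_0/3$. Hence $|c_0-\hat c_0|\lesssim\eps\min\{1,\hat c_0\}$, which completes the proof of (i). \qed

\end{document}
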